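\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\E{{\mathbf E}}
\def\eps{\epsilon}
\newcommand{\rmd}{{\rm d}}
\newcommand{\dur}{\operatorname{dur}}
\newcommand{\ep}{\operatorname{end}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Brownian embedding with bounded error]{Brownian embedding with bounded error and the exact Wasserstein rate in the Skorokhod metric for deterministic dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\R^d$-valued Birkhoff sums for nonuniformly expanding and hyperbolic systems with exponential tails. We assume a nonsingular covariance and a condition on the third cumulant, which is automatic for $d=1$ and for symmetric sums. We couple the sums with a Brownian motion so that, after a random time change, the two paths stay within a fixed distance of each other forever. Up to time $n$ the time change differs from the identity by $O(\sqrt n)$ in every $L^q$. Hence the Wasserstein rate in the weak invariance principle, for the Skorokhod metric on the half-line, is exactly $n^{-1/2}$. The results extend to flows. In particular, a trajectory of the planar periodic Lorentz gas with finite horizon lies at bounded distance from a reparametrized Brownian path.
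\end{abstract}

\maketitle

\section{Introduction}

The Birkhoff sums $v_n=\sum_{j<n}v\circ T^j$ of a chaotic map often behave like a random walk. The weak invariance principle (WIP) says that their diffusive rescaling $W_n$ converges in law to a Brownian motion $W$. The almost sure invariance principle (ASIP) realizes the sums and $W$ on one probability space with a small error. Both hold for uniformly hyperbolic systems \cite{DP} and for systems modelled by Young towers \cite{Y98,MN05,MN09}. How close can such a deterministic trajectory be to a Brownian path?

Antoniou and Melbourne \cite{AM} obtained the Prokhorov rate $n^{-1/4+\delta}$ in the WIP. Liu and Wang \cite{LW} obtained this rate in Wasserstein distances, and pointed out that their tool, the Skorokhod embedding, cannot give more than $n^{-1/4}$. Further results with exponent at most $1/4$, including flows and vector observables, are in \cite{DMR,Pa,FV,MW}. For exponential tails, the scalar ASIP holds with error $o(n^\delta)$ by Korepanov \cite{Ko}, and with polylogarithmic error by Cuny, Dedecker, Korepanov and Merlev\`ede \cite{CDKM}. Very recently Li and Wu \cite{LiWu} reached the error $o(n^\delta)$ for vector observables and for the Lorentz gas, together with the corresponding Wasserstein rates for maps.

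All these results compare the two paths at equal times. There the error cannot in general be smaller than $\log n$. Even for simple random walk, the logarithm in the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT} is forced by the Erd\H{o}s--R\'enyi law \cite{ER}.

We show that the logarithm disappears when the Brownian clock may fluctuate. We construct times $\tau_n$ such that
\[
|v_n-W(t)|\le C\quad(\tau_n\le t\le\tau_{n+1},\ n\ge0),\qquad
\Big\|\max_{k\le n}|\tau_k-k|\Big\|_{L^q}\le C_q\sqrt n ,
\]
where $C$ is not random. After rescaling, both errors have order $n^{-1/2}$. This gives the exact Wasserstein rate $n^{-1/2}$ for the Skorokhod metric. For flows there is no loss of rate.

For scalar martingales with bounded increments, the classical Skorokhod embedding yields estimates of this kind, so the main interest is in $d\ge2$. There no such embedding is available in general \cite{MP}, and Kiefer's substitute \cite{Ki} uses a vector of clocks. We use one clock, and our $\tau_n$ are not stopping times. For $d\ge2$ we assume that the third cumulant has no harmonic part. Time reversal gives this for the Lorentz gas.

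The proof is a pathwise form of Lindeberg's replacement method. We replace blocks of the trajectory by Brownian pieces, from the last block to the first. Each replacement slightly deforms the Brownian future. We arrange that it displaces the point at time $t$ by $O(t^{-5/4})$, and that every deformation also pushes this point further into the future. The total displacement is then a convergent series. Auxiliary counters turn the accumulated time distortion into a coboundary. We also use the spectral method of Nagaev and Guivarc'h, Gordin's martingale decomposition, and Moser's idea of writing a difference of measures as a divergence. Passing endpoint errors on to larger scales is also a feature of \cite{LiWu}.

Section 2 defines the distances and the embedding property. Section 3 states the results for maps, and Section 4 proves them. Section 5 treats flows, and Section 6 treats the Lorentz gas.

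We write $C,c$ for positive constants that may change from line to line, and $=_d$ for equality in law. An inequality between measures means that it holds on every measurable set. An extension of a probability space is a probability space that has it as a factor.

\section{Preliminaries}

For continuous $x,y:[0,\infty)\to\R^d$ and an integer $m\ge1$, let
\[
d_m(x,y):=\inf_\lambda\ \sup_{t\le m}\ \max\big\{|\lambda(t)-t|,\ |x(t)-y(\lambda(t))|\big\},
\]
where $\lambda$ ranges over the increasing homeomorphisms of $[0,m]$. Put $g_m(t):=\min\{1,(m-t)_+\}$. The \emph{Skorokhod metric} on the half-line is
\[
d_S(x,y):=\sum_{m\ge1}2^{-m}d_m(g_mx,g_my).
\]
This is the construction of \cite[Section 16]{Bi}, applied to Skorokhod's original distances $d_m$ and without truncating the terms at $1$. For $q\in[1,\infty)$, the Wasserstein distance $\mathcal W_q(X,X')$ is the infimum of $\|d_S(X,X')\|_{L^q}$ over all couplings.

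Let $S:[0,\infty)\to\R^d$ be a random path with $S(0)=0$ and with a nonrandom Lipschitz constant. Put $W_n(t):=n^{-1/2}S(nt)$.

\begin{de}
The path $S$ is \emph{boundedly embedded} in a Brownian motion $W$ if some extension of the probability space carries $W$ and random times $0=\tau_0\le\tau_1\le\cdots$ such that, for constants $C$ and $C_q$:
\begin{enumerate}
\item[(E1)] almost surely, $|S(n)-W(t)|\le C$ for all $n\ge0$ and $t\in[\tau_n,\tau_{n+1}]$;
\item[(E2)] $\big\|\max_{k\le n}|\tau_k-k|\big\|_{L^q}\le C_q\sqrt n$ for all $n\ge1$ and $q<\infty$.
\end{enumerate}
\end{de}

\begin{prop}\label{rate}
Suppose that $S$ is boundedly embedded in a Brownian motion $W$ with nonzero covariance. Then for every $q\in[1,\infty)$ and all $n\ge1$,
\[
cn^{-1/2}\le\mathcal W_q(W_n,W)\le C_qn^{-1/2}.
\]
\end{prop}

\begin{proof}
By (E2), $\tau_n\to\infty$. Since $W$ is continuous, we can increase the repeated times slightly so that $(\tau_n)$ is strictly increasing, at the price of larger constants. Linear interpolation gives a homeomorphism $\lambda$ of $[0,\infty)$ with
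\begin{equation}\label{frechet}
\sup_{t\ge0}|S(t)-W(\lambda(t))|\le C.
\end{equation}
Put $W'(t):=n^{-1/2}W(nt)$, $\lambda_n(t):=\lambda(nt)/n$ and $\delta:=\sup_{t\le m}|\lambda_n(t)-t|$. Then $W'=_dW$ and $\|\delta\|_{L^q}\le C_q\sqrt{m/n}$. The variable $U:=1+\sup_t|W'(t)|/(1+t)$ has all moments, and both paths are bounded on $[0,m]$ by $C(m+\delta)U$.

If $\delta<1/2$, replace $\lambda_n$ on $[m-2\delta,m]$ by the affine map that joins it to $(m,m)$. On this interval and its image, $g_m\le3\delta$. Hence
\[
d_m(g_mW_n,g_mW')\le Cn^{-1/2}+C\delta(m+\delta)U.
\]
This bound is trivial if $\delta\ge1/2$. H\"older's inequality and summation over $m$ give the upper estimate.

For the lower estimate take any coupling, and let $\eps=c_1n^{-1/2}$ with $c_1$ small. Cut $[0,1/2]$ into intervals of length $\eps^2$. With probability at least $1/2$, the increment of $W$ exceeds $3\eps$ on at least $c\eps^{-2}$ of them, where $c$ does not depend on $c_1$. If also $d_S(W_n,W)<\eps/4$, then $W_n|_{[0,1]}$ has length at least $c/\eps=c\sqrt n/c_1$. For small $c_1$ this contradicts the Lipschitz bound on $S$.
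\end{proof}

\section{Nonuniformly expanding/hyperbolic maps}

\subsection{The setting}
Let $T$ be a nonsingular ergodic map of a bounded metric space $(M,d_M)$ with a Borel probability measure $\rho$. Let $Y\subset M$ have positive measure and a countable partition. Let $R:Y\to\mathbb Z^+$ be constant on partition elements, with $F:=T^R$ mapping $Y$ to $Y$. Assume that there are $\lambda_0>1$ and $\varsigma\in(0,1]$ such that, for each element $a$ and all $x,y\in a$:
\begin{enumerate}
\item $F:a\to Y$ is a measure-theoretic bijection;
\item $d_M(Fx,Fy)\ge\lambda_0d_M(x,y)$;
\item $d_M(T^lx,T^ly)\le Cd_M(Fx,Fy)$ for $0\le l<R(a)$;
\item the Jacobian $J$ of $F$ satisfies $|\log J(x)-\log J(y)|\le Cd_M(Fx,Fy)^\varsigma$.
\end{enumerate}
If $\int_Ye^{cR}\,\rmd\rho<\infty$ for some $c>0$, we call $T$ \emph{nonuniformly expanding with exponential tails}. Let $\mu_Y$ and $\mu$ be the absolutely continuous invariant probability measures of $F$ and $T$. In this case an observable is called \emph{regular} if it is H\"older.

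We also consider maps $(T,\mu)$ that are \emph{nonuniformly hyperbolic with exponential tails} in the sense of Young \cite{Y98}, with exponential contraction along stable leaves. We use only the following reduction; see \cite[Section 5]{KKM}. There is a tower $(\Delta,f,\mu_\Delta)$ with measure-preserving semiconjugacies $\pi_\Delta$ onto $(M,T,\mu)$ and $\bar\pi$ onto $(\bar\Delta,\bar f,\bar\mu)$. The map $\bar f$ is Lipschitz and nonuniformly expanding with exponential tails. Every H\"older observable $v$ satisfies
\begin{equation}\label{cob}
v\circ\pi_\Delta=\bar v\circ\bar\pi+\chi\circ f-\chi,\qquad \bar v\text{ H\"older},\quad\chi\text{ bounded}.
\end{equation}
In this case an observable is called \emph{regular} if it satisfies \eqref{cob}.

Let $v:M\to\R^d$ be regular with $\int v\,\rmd\mu=0$. Let $S$ be the linear interpolation of $S(n)=v_n$, defined on $(M,\mu)$. For small $\xi\in\R^d$ the limit
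\[
P(\xi):=\lim_{n\to\infty}\frac1n\log\int e^{\xi\cdot v_n}\,\rmd\mu=\frac12\,\xi\cdot\Sigma\xi+P_3(\xi)+O(|\xi|^4)
\]
exists and is analytic; see Lemma \ref{tower}. Here $\Sigma$ is the usual covariance matrix of the WIP, and $P_3$ is a cubic form. Our hypothesis is
\begin{enumerate}
\item[(C)] $\Sigma$ is nonsingular, and the polynomial $P_3(\xi)$ is divisible by $\xi\cdot\Sigma\xi$.
\end{enumerate}
Divisibility is automatic if $d=1$. It also holds if $v_n=_d-v_n$ for all $n$, because then $P_3=0$.

\subsection{Main results}

\begin{thm}\label{main}
Let $T$ be nonuniformly expanding or hyperbolic with exponential tails. Let $v:M\to\R^d$ be a regular observable with mean zero that satisfies {\rm(C)}. Then $S$ is boundedly embedded in a Brownian motion $W$ with covariance $\Sigma$.
\end{thm}

\begin{thm}\label{mainrate}
Under the same assumptions, for every $q\in[1,\infty)$ and all $n\ge1$,
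\[
cn^{-1/2}\le\mathcal W_q(W_n,W)\le C_qn^{-1/2}.
\]
\end{thm}

Theorem \ref{mainrate} follows from Theorem \ref{main} and Proposition \ref{rate}. Theorem \ref{main} is proved in Section 4.

\begin{rem}
(1) Exponential tails cannot be replaced by polynomial ones. Take a Pomeau--Manneville map and a H\"older observable with $v(0)\ne0$. With probability at least a power of $1/L$, the sums begin by moving a distance $L$ in the direction $v(0)$ without stepping back. A Brownian path does this, up to a fixed error, with probability at most $e^{-cL}$. So (E1) fails.

(2) We do not address whether divisibility in (C) is necessary. Our time change need not fix a prescribed final time, so Theorem \ref{mainrate} makes no claim about the distance $d_1$ on $[0,1]$ without the cutoff.
\end{rem}

\begin{exam}
The theorems apply to every scalar H\"older observable with mean zero and nonzero variance for Axiom A attractors, dispersing billiard maps, Collet--Eckmann unimodal maps and Benedicks--Carleson H\'enon maps; see \cite{Y98,Ko}.
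\end{exam}

\begin{exam}
Let $T$ be a hyperbolic toral automorphism, and let $v$ be an $\R^d$-valued H\"older observable with $v(-x)=-v(x)$. Then $v_n=_d-v_n$, so the theorems apply whenever $\Sigma$ is nonsingular.
\end{exam}

\section{Proof of Theorem \ref{main}}

\subsection{A martingale criterion}
Let $S$ be a $K$-Lipschitz random path with $S(0)=0$. Let $(\mathcal F_k)$ be a filtration generated by countable partitions, with $\mathcal F_0$ trivial. Let $s_k$ be adapted times with $s_0=0$ and $s_{k+1}-s_k\ge1$. Fix a reference trajectory in each atom of $\mathcal F_k$, and let $X_k$ be its position at time $s_k$. Consider the following conditions.
\begin{enumerate}
\item[(A1)] $\E(e^{(s_{k+1}-s_k)/K}\mid\mathcal F_k)\le K$.
\item[(A2)] Trajectories in the same atom of $\mathcal F_k$ differ by at most $K$ on $[0,s_k]$.
\item[(A3)] There are a function $P$ and adapted random functions $h_k$, analytic on a fixed neighbourhood of $0\in\mathbb C^d$ and real for real $\xi$, with $h_k(0)=1$, $|h_k|\le K$ and
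\[
\E\big(e^{\xi\cdot(X_{k+1}-X_k)-P(\xi)(s_{k+1}-s_k)}h_{k+1}(\xi)\mid\mathcal F_k\big)=h_k(\xi).
\]
\item[(A4)] $P(\xi)=\frac12(\xi\cdot\xi)(1+\xi_0\cdot\xi)+O(|\xi|^4)$ for some $\xi_0\in\R^d$.
\end{enumerate}

\begin{thm}\label{crit}
Under {\rm(A1)--(A4)}, $S$ is boundedly embedded in a standard Brownian motion.
\end{thm}

We first check these conditions for towers. The weight $w$ below is needed for flows.

\begin{lem}\label{tower}
Let $T$ be nonuniformly expanding with exponential tails, and let $v$ be H\"older with mean zero. Then the limit $P$ of Section 3 exists and is analytic near $0$. If $w$ is a H\"older probability density with $\inf w>0$, then under $w\mu$ the path $S$ satisfies {\rm(A1)--(A3)} on an extension, with this $P$.
\end{lem}

\begin{proof}
1. Work on the tower $\{(y,l):y\in Y,\ 0\le l<R(y)\}$, which projects to $M$ by $(y,l)\mapsto T^ly$, with the lift of $w\mu$. Let $a_k$ be the partition element containing $F^ky$. Let $\mathcal H_0$ be trivial and $t_0=0$. For $k\ge1$ put
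\[
\mathcal H_k:=\sigma(l,a_0,\dots,a_{k-1}),\qquad t_k:=\sum_{i<k}R(a_i)-l .
\]
Put $\theta:=\lambda_0^{-\varsigma}$ and $G_k:=\sum_{i<k}\theta^{k-i}R(a_i)$, decreasing $\varsigma$ to a common H\"older exponent.

On an atom $\alpha$ of $\mathcal H_k$, $k\ge1$, use $F^ky$ as the coordinate. By bounded distortion, its conditional density $\rho_\alpha$ with respect to $\mu_Y$ has uniformly bounded H\"older norm. By (2) and (3), every $v_n$ with $n\le t_k$ has H\"older seminorm at most $CG_k$. Also $\E(e^{cR(a_k)}\mid\mathcal H_k)\le C$ for all $k\ge0$.

Call $k$ \emph{good} if $G_k\le G_*$, where $G_*$ is a large constant. Since $G_{i+1}=\theta(G_i+R(a_i))$, if $k$ is good and $k+1,\dots,k+m$ are not, then
\[
\sum_{i=k}^{k+m-1}R(a_i)\ge(1-\theta)G_*(m-1).
\]
For $m\ge2$ this has conditional probability at most $C^me^{-c'G_*m}$. By Cauchy--Schwarz, for large $G_*$ the sum of the $R(a_i)$ up to the next good index has a uniformly bounded conditional exponential moment. Let $(\mathcal F_k,s_k)$ be $(\mathcal H_k,t_k)$ sampled at the successive good indices. Then (A1) and (A2) hold.

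2. Let $\mathcal L$ be the transfer operator of $(F,\mu_Y)$. It has a spectral gap on H\"older functions \cite{KKM}. Put $V:=\sum_{l<R}v\circ T^l$. On $a$, the supremum and the H\"older seminorm of $V$ in the coordinate $Fy$ are $O(R(a))$. By the exponential tails, $\mathcal L_{\xi,u}g:=\mathcal L(e^{\xi\cdot V-uR}g)$ is therefore analytic in $(\xi,u)$ near $0$.

The leading eigenvalue has $u$-derivative $-\int R\,\rmd\mu_Y\ne0$ and $\xi$-gradient $\int V\,\rmd\mu_Y=0$ at the origin. So it equals $1$ along the graph of an analytic function $u=P(\xi)$ with $P(0)=0$ and $\nabla P(0)=0$. Let $\nu_\xi$ be the corresponding eigenfunctional, normalized by $\nu_\xi(1)=1$. On an atom $\alpha$ of $\mathcal H_k$, $k\ge1$, define
\[
\mathcal M_k:=\nu_\xi\big(\rho_\alpha\,e^{\xi\cdot v_{t_k}-P(\xi)t_k}\big),
\]
and put $\mathcal M_0:=\E\mathcal M_1$. Averaging the argument of $\nu_\xi$ over the atoms of $\mathcal H_{k+1}$ in $\alpha$ amounts to applying $\mathcal L_{\xi,P(\xi)}$. Hence $\mathcal M_k$ is a martingale.

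Factor out the value of the exponential at the reference point of $\alpha$. The remaining factor is analytic in $\xi$, equals $1$ at $\xi=0$, and is bounded by $C(1+G_k)e^{C|\xi|G_k}$. For small $\xi$, the exponential moment from part 1 justifies optional stopping at the next good index. This proves (A3).

3. It remains to identify $P$. Let $\xi$ be small and real, so that $1/2\le h_k\le2$. The sampled martingale $\mathcal M'_k$ is positive and comparable to $e^{\xi\cdot v_{s_k}-P(\xi)s_k}$. By optional stopping, $\sum_k\E(\mathcal M'_k1_{\{s_k=s\}})\le\mathcal M_0$ for each integer $s$. Decomposing according to the last $s_k\le n$ and using (A1), we get
\[
\E e^{\xi\cdot v_n-nP(\xi)}\le C\sum_{s\le n}e^{-c(n-s)}\le C.
\]
Let $k$ be the first index with $s_k>n$. The same decomposition gives $\E(\mathcal M'_k1_{\{s_k>n+m\}})\le Ce^{-cm}$. For a large fixed $m$ it follows that $\mathcal M_0=\E\mathcal M'_k\le\mathcal M_0/2+C\E e^{\xi\cdot v_n-nP(\xi)}$. So $P$ is the limit of Section 3.
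\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{crit}]
After a linear change of coordinates $\Sigma=I$, and then (C) is (A4). The expanding case follows from Lemma \ref{tower}. In the hyperbolic case, \eqref{cob} shows that $v_n\circ\pi_\Delta-\bar v_n\circ\bar\pi$ is uniformly bounded. So $v$ and $\bar v$ have the same function $P$, and an embedding for $\bar v$ gives one for $v$.
\end{proof}

\subsection{Small deformations of Brownian paths}
Put $L_j:=2^j$. A \emph{state} is a pair $(\omega,\mathbf z)$, where $\omega:[0,\infty)\to\R^d$ is a continuous path starting at $0$ and $\mathbf z=(z_j)_{j\ge0}$ is a sequence of real \emph{counters}. Under the law $\Q$, the path is a standard Brownian motion, $z_j$ has density $\frac12L_j^{-2}e^{-|z|/L_j^2}$, and all these are independent.

A \emph{piece} $\pi$ is a continuous path starting at $0$, with finite duration $\dur\pi\ge0$ and endpoint $\ep\pi$, together with a finitely supported real sequence $(e_j)$. The \emph{entries} $e_j$ are zero unless specified. The \emph{nominal duration} of $\pi$ is $\dur\pi+\sum_je_j$. A piece acts on a state by being placed in front of $\omega$ and by adding $e_j$ to $z_j$. We write this action, concatenation, and the induced operations on measures as products.

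A \emph{Brownian law} is the law of a standard Brownian motion run up to a finite randomized stopping time, possibly $0$. Brownian laws are stable under mixtures, concatenation and Brownian scaling. By the strong Markov property,
\begin{equation}\label{sm}
\beta\Q=\Q\quad\text{for every Brownian law }\beta.
\end{equation}

Let $\mathfrak b$ be a standard Brownian bridge on $[0,1]$, conditioned on $\sup|\mathfrak b|\le1$. The \emph{link} of scale $L$ with endpoint $y$ is the path
\[
t\mapsto ty/L^2+L\,\mathfrak b(t/L^2),\qquad 0\le t\le L^2 .
\]
Suppose that $y$ has a density bounded by $AL^{-d}$ and supported in $|y|\le KL$. Then the law of the link is at most $C_KA$ times Wiener measure on $[0,L^2]$. Let $\Gamma_j(y,u)$ be the law of the link of scale $L_j$ with endpoint $y$ and entry $e_j=u-L_j^2$. Its nominal duration is $u$.

\begin{de}
A \emph{move of level $j$} consists of an initial state $(\omega,\mathbf z)$, a final state $(\omega',\mathbf z')$ and an increasing homeomorphism $\lambda$ of $[0,\infty)$ such that:
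\begin{enumerate}
\item[(M1)] $\sup|\omega-\omega'\circ\lambda|\le L_j^{-5/2}$, $\ \sup_t|\lambda(t)-t|\le\frac12L_j^{-3/2}$ and $\sum_i|z_i-z_i'|\le L_j^{-3/2}$;
\item[(M2)] for $t\ge CL_j^2$, we have $\omega(t)=\omega'(\lambda(t))$ and $\lambda(t)-t=\sum_i(z_i-z'_i)$;
\item[(M3)] $z_i=z'_i$ unless $i\in\{0,j-1,j\}$.
\end{enumerate}
A \emph{flux of level $j$ and size $p$} is a signed measure $m'-m''$, where $m'$ and $m''$ are the initial and final marginals of a positive measure on moves of level $j$, and $m',m''\le p\Q$.
\end{de}

In this subsection all constants, including the one in (M2), depend only on $d$ and on the constant $K$ in the statements. For a signed measure $\sigma$ on triples $(y,u,\gamma)$, with $\gamma$ a finite path, let $\hat\sigma$ be its image under
\[
(y,u,\gamma)\mapsto(y+\ep\gamma,\ u+\dur\gamma).
\]
The next lemma absorbs $\gamma$ into the link in front of it.

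\begin{lem}\label{merge}
Let $i\ge0$ and $j\ge0$, with $i\in\{0,j-1\}$. Let $\sigma$ be supported where
\[
|y|\le KL_i,\quad|u|\le KL_i^2,\quad\sup|\gamma|\le KL_j,\quad\dur\gamma\le KL_j^2 .
\]
Suppose that the $(y,\gamma)$-marginal of $|\sigma|$ is at most $AL_j^{-d}\,\rmd y\otimes\beta$ for a Brownian law $\beta$. Then
\[
\int\Gamma_i(y,u)\,\gamma\,\Q\ \rmd\sigma-\int\Gamma_j(y,u)\,\Q\ \rmd\hat\sigma
\]
is a flux of level $j$ and size $CAL_j^{7/2}$.
\end{lem}

\begin{proof}
For $s\in[0,1]$ put $L(s):=(1-s)L_i+sL_j$. From $(y,u,\gamma)$, a bridge $\mathfrak b$ and a state $(\omega,\mathbf z)$ with law $\Q$, we build a state $\Xi_s$. Its path has three parts:
\begin{itemize}
\item the link of scale $L(s)$ with endpoint $y+s\ep\gamma$;
\item the path $\gamma$, scaled by $1-s$ in space and by $(1-s)^2$ in time;
\item the path $\omega$.
\end{itemize}
We add $(1-s)(u-L_i^2)$ to $z_i$. We then add to $z_j$ the amount that makes the nominal duration of the first two parts equal to $u+\dur\gamma$. The two measures in the statement are the images of $\sigma$ under $\Xi_0$ and $\Xi_1$.

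We claim that the image of $|\sigma|$ under $\Xi_s$ is at most $CA\Q$ for every $s$. The counters $z_i$ and $z_j$ are shifted by $O(L_i^2)$ and $O(L_j^2)$, which changes their densities by a bounded factor. Having removed these shifts, we can integrate out $u$. For fixed $\gamma$, the endpoint of the link has density at most $AL_j^{-d}\le AL(s)^{-d}$ and modulus at most $KL_i+sKL_j\le2KL(s)$. So the link is dominated by $CA$ times Wiener measure on $[0,L(s)^2]$. The second part is dominated by a scaled copy of $\beta$. The claim follows from \eqref{sm}.

Match the three parts of $\Xi_s$ affinely with those of $\Xi_{s'}$. Matched points differ by $O(L_j|s-s'|)$. Matched times and the counters differ by $O(L_j^2|s-s'|)$. The third part starts at a time $O(L_j^2)$, at the point $y+\ep\gamma$, and its time shift is exactly opposite to the total change of the counters. If $s'=1$, the second part collapses to a point. We then match it with a very short initial arc of $\omega$ instead. By continuity, this adds an arbitrarily small error.

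Take $n=\lceil CL_j^{7/2}\rceil$. Then each pair $(\Xi_{l/n},\Xi_{(l+1)/n})$ is a move of level $j$, and so is its reverse. Use these moves for the positive part of $\sigma$ and the reversed ones for the negative part. The sum over $l<n$ telescopes, and both marginals are at most $nCA\Q$.
\end{proof}

In a polynomial $\Phi(y,u)$ we give $u$ degree two. We call $\Phi$ \emph{caloric} if $\mathcal D\Phi=0$, where $\mathcal D:=\partial_u+\frac12\Delta_y$. The caloric polynomials of degree at most three are spanned by the harmonic ones and by
\begin{equation}\label{cal}
|y|^2-du,\qquad y_l\big(|y|^2-(d+2)u\big),\quad1\le l\le d.
\end{equation}
Fix a continuous radial probability density $\varphi$ supported in the unit ball.

\begin{prop}\label{flux}
For $N\ge1$ let $\sigma_N$ be a signed measure supported where $|y|,|u|\le K$ and $\sup|\gamma|,\dur\gamma\le KN$. Suppose that the $(y,\gamma)$-marginal of $|\sigma_N|$ is at most $Ke^{-N}\rmd y\otimes\beta_N$, for a Brownian law $\beta_N$. Suppose also that
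\begin{equation}\label{mom}
\sum_N\int\Phi\,\rmd\hat\sigma_N=0
\end{equation}
for all caloric polynomials $\Phi$ of degree at most three. Then
\[
\nu:=\sum_N\int\Gamma_0(y,u)\,\gamma\,\Q\ \rmd\sigma_N
\]
is a sum over $j\ge0$ of fluxes of level $j$ and size $CL_j^{-1/2}$.
\end{prop}

\begin{proof}
Let $\beta^{(0)}$ be the Brownian law of Lemma \ref{std}. It is symmetric, its range and duration are bounded, and $(\ep\gamma,\dur\gamma)$ has a Lipschitz density $b^{(0)}$. Let $\beta^{(j)}$ and $b^{(j)}$ be obtained by Brownian scaling with factor $L_j$.

1. We may assume \eqref{mom} for all polynomials of degree at most three. To see this, let $l(y)$ be affine and consider
\[
\sigma^*:=l(y)\varphi(y)\,\rmd y\otimes\delta_1(\rmd u)\otimes(\beta^{(0)}-\delta_\emptyset),
\]
where $\emptyset$ is the path of duration zero. By \eqref{sm}, adding $\sigma^*$ to $\sigma_1$ does not change $\nu$. If $\Phi$ has degree at most three, then $\mathcal D\Phi$ is an affine function of $y$. It\^o's formula and symmetry give
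\[
\int\Phi\,\rmd\hat\sigma^*=\bar u\int l\,\mathcal D\Phi\,\varphi\,\rmd y,
\]
where $\bar u>0$ is the mean duration under $\beta^{(0)}$. By hypothesis, the left side of \eqref{mom} is a linear functional of $\mathcal D\Phi$. So some $l$ with bounded coefficients cancels it.

2. Put
\[
b^{<j}:=b^{(0)}*\cdots*b^{(j-1)},\qquad a_j:=\Big(\sum_{N\le L_j}\hat\sigma_N\Big)*b^{<j},
\]
with $b^{<0}:=\delta_0$. The measure $a_j$ is supported where $|y|\le CL_j$ and $|u|\le CL_j^2$. We claim that
\begin{equation}\label{small}
\text{the $y$-marginal of $|a_j|$ is at most }CL_j^{-4}L_j^{-d}\,\rmd y.
\end{equation}
For $j<5$ this follows from the density bound on $\sigma_N$. Let $j\ge5$. Consider a derivative $\partial$ of order at most four, and let $[\partial]$ be its degree, with $\partial_u$ counted twice. Put each differentiation on a different one of the last five factors of $b^{<j}$, and bound a remaining one in the supremum norm. This gives
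\[
\|\partial b^{<j}\|_\infty\le CL_j^{-d-2-[\partial]}.
\]
In the convolution defining $a_j$, expand $b^{<j}$ by Taylor's formula with a remainder of order four. The terms with $[\partial]\ge4$, and the remainder, contribute $O(L_j^{-d-6})$. By part 1, the moments multiplying the other terms equal minus the moments of $\sum_{N>L_j}\hat\sigma_N$, which are $O(e^{-L_j/2})$. So $a_j$ has density $O(L_j^{-d-6})$. Integration in $u$ proves \eqref{small}.

3. For a measure $a$ write $[a]_j:=\int\Gamma_j(y,u)\Q\,\rmd a$. Apply Lemma \ref{merge} to $a_j\otimes\beta^{(j)}$. By \eqref{sm} and \eqref{small},
\[
[a_j]_j-[a_j*b^{(j)}]_{j+1}
\]
is a flux of level $j+1$ and size $CL_j^{-1/2}$.

Next, given $N$, let $j$ be the least index with $N\le L_j$. Append to $\gamma$ independent pieces with laws $\beta^{(0)},\dots,\beta^{(j-1)}$, and apply Lemma \ref{merge} with $i=0$. We find that the $N$-th term of $\nu$, minus $[\hat\sigma_N*b^{<j}]_j$, is a flux of level $j$ and size $Ce^{-N}L_j^{d+7/2}$. These $N$ exceed $L_j/2$, so their sizes add up to $O(L_j^{-1/2})$.

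The sum of all these fluxes up to level $J$ equals the sum of the terms of $\nu$ with $N\le L_J$, minus $[a_J]_J$. The last measure tends to zero in total variation by \eqref{small}.
\end{proof}

\subsection{Replacing one block}
We now assume (A1)--(A4). Let $\Lambda$ be large. Put $k_0:=0$, and let $k_{i+1}$ be the first $k>k_i$ for which
\[
|X_k-X_{k_i}|\ge10\Lambda\quad\text{or}\quad s_k-s_{k-1}>\Lambda.
\]
The $i$-th \emph{block} is the trajectory on $[s_{k_i},s_{k_{i+1}}]$. Put $\mathcal B_i:=\mathcal F_{k_i}$ and
\[
\zeta_i:=\frac{X_{k_{i+1}}-X_{k_i}}\Lambda,\qquad
\vartheta_i:=\frac{s_{k_{i+1}}-s_{k_i}}{\Lambda^2},\qquad
N_i:=\Big\lceil\frac{s_{k_{i+1}}-s_{k_{i+1}-1}}\Lambda\Big\rceil .
\]

Let $\hat\varphi(\xi):=\int e^{\xi\cdot y}\varphi(y)\,\rmd y$. There is a unique polynomial $p_i$ of degree at most three such that $\kappa_i:=(1+p_i)\varphi\,\rmd y$ satisfies
\[
\int e^{\xi\cdot y}\kappa_i(\rmd y)=h_{k_i}(\xi/\Lambda)\hat\varphi(\xi)+O(|\xi|^4).
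\]
Its coefficients are $O(1/\Lambda)$. So for large $\Lambda$, $\kappa_i$ is a $\mathcal B_i$-measurable probability measure on the unit ball. It will be the law of a bounded offset that carries the correctors $h_k$.

\begin{lem}\label{block}
The following hold conditionally on $\mathcal B_i$, uniformly in $i$ and in the atom.

$(a)$ Each moment of $\vartheta_i$ is bounded uniformly for large $\Lambda$. For $N\ge2$, $\P(N_i=N)\le C\Lambda^2e^{-\Lambda(N-1)/K}$.

$(b)$ As $\Lambda\to\infty$, the law of $\zeta_i$ tends to the uniform law on $\{|y|=10\}$.

$(c)$ If $\Phi$ is harmonic of degree at most three, or $\Phi=|y|^2-du$, then
\[
\E\int\Phi(\zeta_i+y,\vartheta_i)\,\kappa_{i+1}(\rmd y)=\int\Phi(y,0)\,\kappa_i(\rmd y).
\]
\end{lem}

\begin{proof}
By (A1) and (A3), for each polynomial $H$ the process
\[
M^H_k:=H(\partial_\xi)\Big[e^{\xi\cdot(X_k-X_{k_i})-P(\xi)(s_k-s_{k_i})}h_k(\xi)\Big]_{\xi=0},\qquad k\ge k_i,
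\]
is a martingale. For $H=\xi\cdot\xi$ it equals
\[
|X_k-X_{k_i}|^2-d(s_k-s_{k_i})+O(1+|X_k-X_{k_i}|).
\]
Start it at an index $l\in[k_i,k_{i+1})$ and stop it at $k_{i+1}\wedge m$. At that index, $|X_k-X_{k_i}|^2$ is $O(\Lambda^2)$ unless the last step lasts longer than $\Lambda$. By (A1), such steps contribute at most $o(1)$ times the expected number of steps, and the number of steps is at most the elapsed time. Letting $m\to\infty$ we get
\[
\E(s_{k_{i+1}}-s_l\mid\mathcal F_l)\le C\Lambda^2.
\]
Summing the tail bound from (A1) over the steps gives the estimate for $N_i$. All steps except the last have length at most $\Lambda$. So repeated use of Markov's inequality gives a uniform exponential tail for $(s_{k_{i+1}-1}-s_{k_i})/\Lambda^2$. This proves (a), and justifies optional stopping of every $M^H$ at $k_{i+1}$.

Let $H$ be harmonic and homogeneous of degree $m\ge1$. The functional $H(\partial_\xi)|_{\xi=0}$ annihilates all multiples of $\xi\cdot\xi$. Therefore
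\[
\Lambda^{-m}M^H_{k_{i+1}}=H(\zeta_i)+O\big(\Lambda^{-1}(1+|\zeta_i|+\vartheta_i)^m\big),
\]
and $\E H(\zeta_i)=O(1/\Lambda)$. With probability tending to one, no step of the block lasts longer than $\sqrt\Lambda$. So $|\zeta_i|\to10$ in probability, with bounded moments. Every limit law thus lives on the sphere and annihilates all nonconstant spherical harmonics. This proves (b).

Finally, $\hat\varphi-1$ is a multiple of $\xi\cdot\xi$, and by (A4) so is $P$ up to order three. So for harmonic $H$ of degree $m\le3$, the two integrals in (c) equal $\Lambda^{-m}M^H$ at the indices $k_{i+1}$ and $k_i$. For $\Phi=|y|^2-du$ the same holds with $H=\xi\cdot\xi$, after adding the constant $\int|y|^2\varphi\,\rmd y$.
\end{proof}

From now on we divide lengths by $\Lambda$ and times by $\Lambda^2$. Fix $i$ and an atom of $\mathcal B_i$, and put the origin at $X_{k_i}$. Draw the next atom $\alpha$ of $\mathcal B_{i+1}$ from its conditional law, and then a point $\eta'$ from $\kappa_{i+1}$. Let $\Theta$ be the law of $(\alpha,\eta')$.

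\begin{prop}\label{step}
For a sufficiently large $\Lambda$, one can assign to each $|\eta|\le1$ a random triple $(\pi,\alpha,\eta')$ with $\eta+\ep\pi=\zeta_i+\eta'$ and the following properties. The constants do not depend on $i$, the atom or $\eta$.

$(a)$ The law of $(\alpha,\eta')$ lies between $C^{-1}\Theta$ and $C\Theta$. Its average over $\eta\sim\kappa_i$ is $\Theta$.

$(b)$ After an increasing reparametrization, $\eta+\pi$ stays within distance $C$ of the block.

$(c)$ The piece $\pi$ has only one entry $e_0$, which is bounded. Its nominal duration $u$ has bounded moments, and $\E(|\eta+\ep\pi|^2-du)=|\eta|^2$.

$(d)$ Let $\pi$ act on an independent state with law $\Q$. There is a random operation that gives the resulting state the law $\Q$. Either it does nothing, or $\dur\pi\ge1$ and it applies one move to the part of the state after time $1$. Given $\pi$ and the state, a move of level $j$ has probability at most $CL_j^{-1/2}$.
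\end{prop}

\begin{proof}
We choose small numbers $\eps$, $\eps'$, $\delta$ in this order, and then $\Lambda$.

1. \emph{A Brownian approximation.} Let $g$ be the subprobability density of $y=\zeta_i+\eta'$ under $\Theta$ restricted to $\{N_i=1\}$. It is supported in a fixed ball. Let $g_*$ be the convolution of $\varphi$ with the uniform law on $\{|y|=10\}$. By Lemma \ref{block}, $g\to g_*$ uniformly as $\Lambda\to\infty$. Let $g_\delta$ be $(g_*-\delta)_+$, normalized to have mass one. It is radial and supported in $9\le|y|\le11$.

For $|x|\le4$, let $\beta_x$ be the law of a Brownian motion from $x$, stopped on a sphere about the origin. The radius is independent of the motion and is distributed as $|y|$ under $g_\delta$. By the Poisson formula, the final position has density
\[
b_x(y)=g_\delta(y)\,\frac{|y|^{d-2}(|y|^2-|x|^2)}{|x-y|^d}.
\]
This is harmonic in $x$ and comparable to $g_\delta$. Hence $\bar b:=\int b_x\,\kappa_i(\rmd x)=(1+O(1/\Lambda))g_\delta$. Put $a:=g-\bar b$. On $\{g_\delta>0\}$ we have $g\ge g_*-\delta$ for large $\Lambda$, and elsewhere $a=g\ge0$. So for small $\delta$ and large $\Lambda$,
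\begin{equation}\label{aa}
-\eps'g_\delta\le a\le\eps'.
\end{equation}

Let $\mathcal E$ be the event that the motion stays within distance $1$ of its starting point during $[0,1]$, and let $p_0:=\P(\mathcal E)>0$. We shall modify $\beta_\eta$ only on $\mathcal E$ and only after time $1$. Let $x$ be the position at time $1$, so $|x|\le2$ on $\mathcal E$. By the mean value property, $\E(b_x\mid\mathcal E)=b_\eta$.

The law $\Gamma_\varphi:=\int\Gamma_0(y,1)\varphi(y)\,\rmd y$ is at most $C_0$ times Wiener measure on $[0,1]$. Let $\beta'_x$ be the law of such a link, started at $x$ and followed by $\beta_{x+y}$. The link does not reach the stopping sphere, so $\beta'_x\le C_0\beta_x$. Moreover $\beta'_x\Q=\Gamma_\varphi\Q$, and the final position under $\beta'_x$ has density $b_x$.

2. \emph{A correction.} Define a law $\psi_x$ on pieces started at $x$ as the sum of two parts.

In the \emph{short part}, the final position $y$ has density $b_x+a/(p_0\eps)$. The piece has law $\Gamma_0(y-x,u_x(y-x))$, with an affine function $u_x$ chosen below. If $\eps'$ is a small multiple of $\eps$, then by \eqref{aa} this density is at least $b_x/2$, and it is bounded independently of $\eps$.

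In the \emph{long part}, $(\alpha,\eta')$ is distributed as $\Theta/(p_0\eps)$ restricted to $\{N_i\ge2\}$. Divide the last step of the block into $N=N_i$ equal time intervals. For $0<l<N$, choose $x_l$ independently and uniformly in the unit ball about the position of the reference trajectory of $\alpha$ at the $l$-th division time. Put $x_0=x$ and $x_N=\zeta_i+\eta'$. The piece joins $x_0,\dots,x_N$ by $N$ independent links of scale $1$.

The total mass of $\psi_x$ is one. In the long part, the increments $x_{l+1}-x_l$ are bounded, and given $\alpha$ their joint density is at most $C^N$. By Lemma \ref{block}(a), the measure of the pieces with $N$ links is therefore at most
\begin{equation}\label{long}
\frac{C^N\Lambda^2e^{-\Lambda(N-1)/K}}{p_0\eps}\le e^{-N}
\end{equation}
times Wiener measure on $[0,N]$, once $\Lambda$ is large. The same bound holds in the form required in Proposition \ref{flux}, with $y$ the endpoint of the first link and $\gamma$ the remaining links.

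The law of the final position under $\psi_x$ is $b_x$ plus $(p_0\eps)^{-1}$ times the difference between the $\Theta$-law of $\zeta_i+\eta'$ and $\bar b$. By Lemma \ref{block}(c), this difference annihilates harmonic polynomials of degree at most three. So $\psi_x$ and $\Gamma_\varphi$ have the same harmonic moments up to order three.

We choose $u_x$ so that they also give the same integral to the $d+1$ polynomials \eqref{cal}, evaluated at the displacement and the nominal duration. This prescribes the integrals of $u_x$ against $1,y_1,\dots,y_d$ over the short part. The Gram matrix is uniformly positive definite, since the short density is at least $b_x/2$. So $u_x$ exists and has bounded coefficients.

Proposition \ref{flux} now applies to $\nu_x:=(\psi_x-\Gamma_\varphi)\Q$, with a constant independent of $\eps$. It gives
\[
\nu_x=\sum_j(m'_j-m''_j),\qquad m'_j,m''_j\le CL_j^{-1/2}\Q .
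\]
The construction is explicit, and measurable in $x$. Fix $\eps\le1/C_0$ so small that $\eps\sum_j(m'_j+m''_j)\le\Q/2$.

3. \emph{The piece.} Run a Brownian motion from $\eta$ as under $\beta_\eta$, except that on $\mathcal E$ we continue after time $1$ with the probability law
\[
\beta_x+\eps(\psi_x-\beta'_x).
\]
This defines $\eta+\pi$. If the long part was used, then $(\alpha,\eta')$ has already been drawn, and its distribution is $\Theta$ restricted to $\{N_i\ge2\}$. Otherwise the final position $y$ has density $b_\eta+a$. We then draw $(\alpha,\eta')$ from $\Theta$ conditioned on $N_i=1$ and $\zeta_i+\eta'=y$.

The $\kappa_i$-average of $b_\eta+a$ is $g$. By \eqref{aa}, both $b_\eta+a$ and $g$ are comparable to $g_\delta+a_+$. This proves (a).

If $N_i=1$, the piece and the block both stay in a fixed ball. If $N_i\ge2$, the same is true up to the end of the first link and the first division time. We match each later link affinely with its time interval. With (A2), this proves (b).

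The moment bounds in (c) follow from \eqref{long} and the moments of exit times. The identity in (c) holds for $\beta_\eta$ by optional stopping. It is unaffected by the modification, because $\psi_x$ and $\beta'_x$ agree on caloric polynomials of degree at most three.

For (d), note that the path of the combined state lies in $\mathcal E$ exactly when $\pi$ does, and then $\dur\pi\ge1$. Off $\mathcal E$ the law of the state coincides with $\Q$, and we do nothing. On $\mathcal E$, given the path up to time $1$, the rest of the state has law
\[
\Q':=\Q+\eps\nu_x=\Big(\Q-\eps\sum_jm''_j\Big)+\eps\sum_jm'_j\ \ge\ \Q/2 .
\]
With probability $\eps\,\rmd m'_j/\rmd\Q'\le CL_j^{-1/2}$, apply a move of level $j$, drawn from the measure defining the $j$-th flux conditioned on its initial state. Otherwise do nothing. This replaces $\eps\sum m'_j$ by $\eps\sum m''_j$, so the result has law $\Q$.
\end{proof}

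\subsection{Proof of Theorem \ref{crit}}
Fix $\Lambda$ as in Proposition \ref{step}. It suffices to consider $q\ge4$.

\medskip
{\bf Step 1. The pieces.} Draw $\eta_0$ from $\kappa_0$. Given $(\alpha_i,\eta_i)$, draw $(\pi_i,\alpha_{i+1},\eta_{i+1})$ as in Proposition \ref{step}. By (a) and induction, the atoms $\alpha_i$ have their true joint law, and $\eta_i$ has law $\kappa_i$ given $\alpha_i$. Draw $S$ from its conditional law given all the atoms. By (b), the path $\eta_0+\pi_0\pi_1\cdots$ stays within a fixed distance of $S$, under a reparametrization that matches $\pi_i$ with block $i$.

Let $u_i$ be the nominal duration of $\pi_i$, and let $\mathcal G_i$ be the history up to $(\alpha_i,\eta_i)$. We claim that
\begin{equation}\label{clock}
\Big\|\max_{k\le n}\Big|\sum_{i<k}(u_i-\vartheta_i)\Big|\Big\|_{L^q}\le C_q\sqrt n .
\end{equation}
Call a function of $(\alpha_i,\eta_i)$ \emph{centred} if its $\kappa_i$-average vanishes for every $\alpha_i$. The function $F_i:=\E(u_i-\vartheta_i\mid\mathcal G_i)$ is bounded. It is centred by Lemma \ref{block}(c) and Proposition \ref{step}(c). By Proposition \ref{step}(a), the transition operator preserves centred functions and contracts their supremum norm by the factor $1-C^{-1}$. So $U_i:=\sum_{m\ge0}\E(F_{i+m}\mid\mathcal G_i)$ is uniformly bounded. The variables $u_i-\vartheta_i+U_{i+1}-U_i$ are martingale differences with bounded moments, and Burkholder's inequality gives \eqref{clock}.

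\medskip
{\bf Step 2. Backward replacement.} Fix $n_*\ge1$. Let $(B^{n_*},\mathbf z^{n_*})$ have law $\Q$ and be independent of everything in Step 1. For $i=n_*-1,\dots,0$, let $\pi_i$ act on $(B^{i+1},\mathbf z^{i+1})$, and then apply the operation of Proposition \ref{step}(d). Call the result $(B^i,\mathbf z^i)$. By downward induction, this state has law $\Q$ and is independent of $\mathcal G_i$. In particular $B^0$ is a standard Brownian motion.

Follow the point of $\pi_k$ at time $t$, where $k<n_*$, through the operations $i=k,\dots,0$, using the homeomorphisms of the moves. Let $t^*$ be the time of $B^0$ at which it ends up. This defines an increasing homeomorphism from the time interval of $\pi_0\cdots\pi_{n_*-1}$ onto an initial time interval of $B^0$.

Operation $i<k$ adds $\dur\pi_i$ to the time of the point. If a move occurs, then $\dur\pi_i\ge1$, and the move subtracts at most $1/2$. So for these $i$ the time never decreases, and it increases by at least $1/2$ at every move. At its $m$-th move the point is thus at time at least $(m-2)/2$.

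By (M2), this move leaves the position unchanged and shifts the time by exactly $\sum_j(z_j-z'_j)$, unless its level $j$ satisfies $L_j^2\ge cm$. In the latter case, (M1) shows that the position changes by $O(m^{-5/4})$, and that the time shift differs from $\sum_j(z_j-z'_j)$ by $O(m^{-3/4})$. Summing over $m\le k+1$, we get
\begin{equation}\label{space}
\big|\ep(\pi_0\cdots\pi_{k-1})+\pi_k(t)-B^0(t^*)\big|\le C
\end{equation}
and
\begin{equation}\label{time}
t^*=\sum_{i<k}u_i+t+\sum_{j\ge0}(z^{k+1}_j-z^0_j)+O(1+k^{1/4}).
\end{equation}
In \eqref{time}, the changes of the counters telescope, and the entries of the $\pi_i$ convert durations into nominal durations. The constants do not depend on $n_*$.

\medskip
{\bf Step 3. The counters.} We show that, for $n\le n_*$,
\begin{equation}\label{counters}
\sum_{j\ge0}\Big\|\max_{k\le n}|z_j^k-z_j^0|\Big\|_{L^q}\le C_q\sqrt n .
\end{equation}
Each $z^k_j$ has its $\Q$-law, so $\|z^k_j\|_{L^q}\le C_qL_j^2$. In particular the term $j=0$ is $O(n^{1/q})$.

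Let $j\ge1$. By (M1) and (M3), $z_j$ changes only in moves of level $j$ or $j+1$, and by at most $L_j^{-3/2}$ each time. By Proposition \ref{step}(d), the number of such moves in $m$ consecutive operations is stochastically dominated by a binomial variable with mean $O(mL_j^{-1/2})$. So the total variation of $z_j$ over these operations has $L^q$ norm at most
\[
C_q\big(L_j^{-3/2}+mL_j^{-2}\big).
\]
If $L_j^4\ge n$, take $m=n$. These terms add up to $O(\sqrt n)$.

If $L_j^4<n$, cut $[0,n]$ into at most $2n/L_j^4$ stretches of length at most $L_j^4$. On each stretch, $\max|z_j^k|$ has $L^q$ norm $O(L_j^2)$. So the $j$-th term of \eqref{counters} is $O((n/L_j^4)^{1/q}L_j^2)$. These bounds grow geometrically in $j$, and they also add up to $O(\sqrt n)$.

\medskip
{\bf Step 4. Passage to the limit.} Undo the scaling, and let $W(t):=\Lambda B^0(t/\Lambda^2)$. Since $s_{k_n}\ge n$, the time interval $[0,n]$ is covered by the first $n$ blocks. For $m\le n_*$, let $\tau_m$ be the time of $W$ matched with time $m$ of $S$ by Steps 1 and 2. For $m>n_*$ put $\tau_m:=\tau_{n_*}$.

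By \eqref{space}, (E1) holds for $n<n_*$. The maximum over $i<n$ of $\dur\pi_i+\vartheta_i$ has $L^q$ norm $O(n^{1/q})$. So \eqref{clock}, \eqref{time} and \eqref{counters} give (E2) for $n\le n_*$. All constants are independent of $n_*$.

The laws of $(S,W,(\tau_m))$ are tight for the topology of locally uniform convergence of paths and coordinatewise convergence of times. Take a weak limit point as $n_*\to\infty$. Condition (E1) for a given $n$ is closed, and (E2) passes to the limit by Fatou's lemma. Disintegrating the limit law over $S$ gives the required extension. \qed

\section{Nonuniformly expanding/hyperbolic flows}

Let $T$ be as in Theorem \ref{main}. Let $r$ be a regular roof function with $\inf r>0$ and mean $\bar r$. Let $\phi_t$ be the suspension (semi)flow on $M^r=\{(x,u):0\le u<r(x)\}$, with the invariant measure $\mu^r=(\mu\times{\rm Leb})/\bar r$. For a bounded observable $v:M^r\to\R^d$, put
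\[
\tilde v(x):=\int_0^{r(x)}v(x,u)\,\rmd u,\qquad S(t):=\int_0^tv\circ\phi_s\,\rmd s .
\]

\begin{thm}\label{flow}
Suppose that $\tilde v$ is regular, has mean zero and satisfies {\rm(C)} with covariance $\Sigma$. Then, under $\mu^r$, the path $S$ is boundedly embedded in a Brownian motion $W$ with covariance $\Sigma/\bar r$. For every $q\in[1,\infty)$ and all $n\ge1$,
\[
cn^{-1/2}\le\mathcal W_q(W_n,W)\le C_qn^{-1/2}.
\]
\end{thm}

\begin{proof}
The base point $x$ has law $r\mu/\bar r$. We first embed the sums $\tilde v_n$ under this law. In the expanding case, use Lemma \ref{tower} with $w=r/\bar r$ and Theorem \ref{crit}.

In the hyperbolic case, lift everything to the natural extension of $\Delta$. Let $r_0$ be the H\"older function on $\bar\Delta$ given by \eqref{cob} for $r$. For large $m$, the function $r_1:=m^{-1}\sum_{i<m}r_0\circ\bar f^i$ is H\"older and bounded below by a positive constant. Also $r=r_1+\chi\circ f-\chi$ with a bounded $\chi$. The map $(x,u)\mapsto(x,u+\chi(x))$ induces a measure-preserving isomorphism between the suspensions with roofs $r$ and $r_1$. The base points of corresponding points differ by a bounded number of iterates, so their Birkhoff sums differ by $O(1)$. It therefore suffices to apply Lemma \ref{tower} on $\bar\Delta$ with $w=r_1/\bar r$, and Theorem \ref{crit}.

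Let $W'$ and $\tau'_n$ be the resulting Brownian motion and times. Let $N(t)$ be the number of laps completed by time $t$. Then $S(t)=\tilde v_{N(t)}+O(1)$ and $N(n+1)-N(n)\le C$. By \cite[Corollary 2.10]{KKM} and \eqref{cob},
\[
\Big\|\max_{k\le n}\Big|\sum_{j<k}r\circ T^j-k\bar r\Big|\Big\|_{L^q}\le C_q\sqrt n .
\]
Since $N(n)\le Cn$ and $\sum_{j<N(k)}r\circ T^j=k+O(1)$, it follows as in \cite[Section 5]{LW} that $\|\max_{k\le n}|\bar rN(k)-k|\|_{L^q}\le C_q\sqrt n$. Hence $W(t):=W'(t/\bar r)$ and $\tau_n:=\bar r\tau'_{N(n)}$ satisfy (E1) and (E2). Proposition \ref{rate} gives the rate.
\end{proof}

\section{Application to the Lorentz gas}

Consider a periodic array of disjoint convex scatterers in the plane, with $C^3$ boundaries of positive curvature and with finite horizon. A particle moves at unit speed and reflects elastically. Its initial condition has the Liouville distribution on one cell. Let $S(t)$ be its displacement at time $t$.

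\begin{thm}\label{lorentz}
There are a constant $C$, a planar Brownian motion $W$ with nonsingular covariance, and a random increasing homeomorphism $\lambda$ of $[0,\infty)$, defined on an extension, such that
\[
\sup_{t\ge0}|S(t)-W(\lambda(t))|\le C\quad\text{a.s.},\qquad
\Big\|\sup_{t\le n}|\lambda(t)-t|\Big\|_{L^q}\le C_q\sqrt n
\]
for all $q<\infty$ and $n\ge1$. Moreover $cn^{-1/2}\le\mathcal W_q(W_n,W)\le C_qn^{-1/2}$.
\end{thm}

\begin{proof}
Modulo the lattice, the flow is a suspension over the collision map $T$, which is nonuniformly hyperbolic with exponential tails \cite{Y98}. Take $v$ to be the velocity, so that $\tilde v$ is the displacement between collisions. This function and the flight time $r$ are H\"older on the continuity components of $T$, and such functions satisfy \eqref{cob}; see \cite{Y98,MN09}. The covariance is nonsingular \cite{BS,MN09}.

Let $I$ be the time-reversal involution of the collision space. It preserves $\mu$, and $\tilde v_n\circ I\circ T^n=-\tilde v_n$. So $\tilde v$ has mean zero, $\tilde v_n=_d-\tilde v_n$, and (C) holds. Now apply Theorem \ref{flow} and \eqref{frechet}.
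\end{proof}

Since the error is bounded, geometric estimates for Brownian motion pass to the particle with no exceptional event and no logarithmic loss. For example:

\begin{cor}
There are constants $C$ and $C'$ with the following property. Let $1\le a<b$, and let $A\subset\R^2$ be a closed connected set that meets both circles $|y|=a$ and $|y|=b$. Then the probability that $|S(t)|$ reaches $b$ before $S(t)$ comes within distance $C$ of $A$ is at most $C'\sqrt{a/b}$.
\end{cor}

\begin{proof}
We may assume $b\ge2C$. In the coupling of Theorem \ref{lorentz}, the event forces $|W|$ to reach $b-C$ before $W$ hits $A$. After a linear change of coordinates, the bound is Beurling's estimate for planar Brownian motion \cite[Section 3.8]{La}.
\end{proof}

\appendix
\section{}

\begin{lem}\label{std}
There is a rotation and reflection invariant Brownian law with $\sup|\gamma|\le2$ and $\dur\gamma\le2$, under which $(\ep\gamma,\dur\gamma)$ has a Lipschitz density on $\R^{d+1}$.
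\end{lem}

\begin{proof}
Let $k$ be a Lipschitz probability density supported in $[1,2]$, and put $\bar k(s):=\int_s^\infty k$. Choose a radius and a deadline independently with density $k$. Stop the Brownian motion when it reaches that radius or at the deadline, whichever comes first.

Let $h$ be the density of the exit time from the unit ball. This time is an infinite sum of independent exponential variables \cite{CT}. So $h$, extended by zero, is Lipschitz on $\R$. Let $c_d$ be the area of the unit sphere, $p_u$ the heat kernel, and $\mathfrak b^0$ an unconditioned standard Brownian bridge. The density in question is
\[
\frac{k(|y|)}{c_d|y|^{d+1}}\,h\Big(\frac u{|y|^2}\Big)\bar k(u)
+k(u)\,p_u(y)\,\E\,\bar k\Big(\sup_{s\le1}|sy+\sqrt u\,\mathfrak b^0(s)|\Big).
\]
The first term is supported where $1\le|y|\le2$ and $0\le u\le2$. The second is supported where $|y|\le2$ and $1\le u\le2$. Both are Lipschitz, since $\E\sup|\mathfrak b^0|<\infty$.
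\end{proof}

\end{document}
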